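\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\out}{\{\varnothing\}}

\title{Uniqueness of Random Serial Dictatorship\\ under Hereditary Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lotteries over assignments of indivisible objects under an arbitrary hereditary constraint on the numbers of assigned copies.
Agents have an outside option, and their preferences may be strict or weak.
We determine exactly when random serial dictatorship (RSD) is the only anonymous, ex post Pareto efficient, and monotone mechanism.
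This happens if and only if the constraint admits no \emph{vote}, a linear dependence among first choices whose simplest instance is a decision between two public alternatives.
With strict preferences, no system of linear packing inequalities admits a vote, so uniqueness holds under overlapping quotas and multidimensional knapsack constraints.
With indifferences, it holds under matroid constraints, under a budget, and under every hereditary constraint on distinct objects.
In all these markets, every efficient, strategy-proof, and non-bossy mechanism turns into RSD when roles are drawn at random.
This includes the top-class trading cycles mechanism.
We also prove, without any symmetry assumption, that an efficient and monotone mechanism selects only outcomes of serial dictatorships.
\end{abstract}

\section{Introduction}

Efficient and strategy-proof assignment mechanisms are now available for many constrained markets.
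The top trading cycles mechanism (TTC) has been extended to distributional constraints \citep{Suzuki2023} and to generalized matroids \citep{IK2025}.
The top-class trading cycles mechanism (TCTC) of \citet{Kawase2026} handles matroid constraints together with indifferences.
Each of these mechanisms gives the agents unequal roles, through endowments or priorities.
When the agents have equal claims, the usual remedy is to distribute the roles by lottery.

In house allocation, the lottery erases all differences between the mechanisms.
TTC from random endowments coincides with random serial dictatorship (RSD) \citep{Knuth1996,AS1998}.
So does every efficient, strategy-proof, and non-bossy mechanism with random roles \citep{Bade2020}.
\citet{Basteck2025} explains these facts by an axiomatic characterization of RSD for strict preferences and object capacities.

Does a richer constraint give the designer a real choice?
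Sometimes it does.
If only one of two schools can open, the students may hold a vote instead of drawing a dictator.
Moreover, beyond matroids there are efficient compromises that no serial dictatorship reaches \citep{IK2024}, and a fair mechanism might be expected to use them.
We answer the question for all anonymous hereditary constraints, with and without indifferences.

\subsection{Our results}

We study mechanisms that are anonymous, ex post Pareto efficient (PE), and monotone.
Monotonicity is Basteck's probabilistic version of Maskin monotonicity, which we extend to weak preferences.
It holds for every lottery over strategy-proof and non-bossy mechanisms.

RSD is the only such mechanism if and only if the constraint admits no vote (\Cref{thm:main}).
A vote is a linear dependence that involves only the first choices of a group of agents, after the assignments of some other agents have been fixed.
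On the strict domain, no constraint given by linear packing inequalities admits a vote.
On the weak domain, the same holds for matroid constraints, for a budget, and for all hereditary constraints on distinct objects (\Cref{cor:packing}).
On the weak domain, uniqueness refers to the joint lottery over indifference classes.

Consequently, Bade's equivalence holds in all these markets.
In particular, TCTC from random endowments is RSD (\Cref{cor:roles}).

The first step of the proof applies to every hereditary constraint, even one that treats agents differently.
A PE and monotone mechanism never selects an outcome that no serial dictatorship selects (\Cref{thm:serial}).
Thus, the efficient compromises missed by serial dictatorships are missed by every efficient, strategy-proof, and non-bossy mechanism.

\subsection{Related work}

The equivalence of \citet{Knuth1996} and \citet{AS1998} was extended by \citet{PS2011}, \citet{Carroll2014}, and \citet{Bade2020}.
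The closest result is that of \citet{Basteck2025}.
For strict preferences and capacities, he characterizes RSD by PE, monotonicity, and equal treatment of equals.
We take from him the monotonicity axiom and the idea of examining the difference between a mechanism and RSD.
His proof uses the fact that every efficient assignment comes from a serial dictatorship, which fails in our model.
His theorem is stronger than ours in two respects: it needs no outside option, and equal treatment of equals is weaker than anonymity.
Under general constraints anonymity cannot be weakened in this way (\Cref{ex:vote}).
Monotonicity cannot be weakened to strategy-proofness even in house allocation \citep{Erdil2014,BE2025}.

In social choice with at least three alternatives, efficiency and strategy-proofness force a random dictatorship \citep{Gibbard1977}.
Our criterion yields a version of this conclusion for anonymous mechanisms, together with its failure for two alternatives.
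\citet{RootAhn2020} treat social choice and house allocation as instances of one constrained model.
They characterize efficient and strategy-proof deterministic mechanisms for two agents, and they reduce group-strategy-proofness to a condition on pairs.
Our results concern random mechanisms for any number of agents and use no classification of deterministic ones.

For indifferences, we follow \citet{Svensson1994} and \citet{Kawase2026} in fixing an agent's indifference class before her object.
Our encoding of a preference by its chain of upper contour sets is familiar from random utility theory \citep{Fiorini2004}.

\section{Preliminaries}

\subsection{Hereditary markets}

Let $I=\{1,\ldots,n\}$ be the set of agents and $S$ a finite set of objects, each of which may have several copies.
Put $O\coloneqq S\cup\out$, where $\varnothing$ is the outside option.
An \emph{assignment} is a map $\mu\colon I\to O$.
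A \emph{constraint} is a nonempty set of assignments, called feasible.
Throughout, the constraint is \emph{hereditary}: replacing an agent's object by $\varnothing$ preserves feasibility.

The preference domain is either the \emph{strict domain} of all linear orders on $O$ or the \emph{weak domain} of all complete and transitive relations on $O$.
A \emph{class} is a singleton subset of $O$ in the first case and any nonempty subset in the second.
A \emph{position} is a pair $(U,T)$, where $T$ is a class and $U\subseteq O\setminus T$.
A preference \emph{contains} $(U,T)$ if $T$ is one of its indifference classes and $U$ is the set of strictly better elements.
We call $U$ the \emph{envy set}.
An \emph{outcome} is a tuple of positions $o=(U_i,T_i)_{i\in I}$.
A profile contains $o$ if each agent's preference contains her position.

A \emph{mechanism} $\Phi$ maps each profile $\succsim$ to a lottery over feasible assignments.
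If $\succsim$ contains $o$, let $\Phi(o\mid{\succsim})$ be the probability that every agent $i$ receives an element of $T_i$.
Two mechanisms are \emph{equivalent} if all these probabilities agree.
On the strict domain, equivalent mechanisms are equal.

The mechanism is \emph{PE} if every assignment that it selects with positive probability is Pareto efficient among the feasible assignments.
It is \emph{anonymous} if $\Phi(o\mid{\succsim})$ is unchanged when the agents are permuted in both $o$ and $\succsim$.
It is \emph{monotone} if
\[
 \Phi(o'\mid{\succsim'})\ge\Phi(o\mid{\succsim})
\]
whenever $\succsim$ contains $o=(U_i,T_i)_i$, $\succsim'$ contains $o'=(U'_i,T_i)_i$, and $U'_i\subseteq U_i$ for all $i$.
For a monotone mechanism, $\Phi(o\mid{\succsim})$ does not depend on the profile containing $o$.
We denote it by $w(o)$ and call it the \emph{weight} of $o$.
The weights of the outcomes contained in any one profile sum to one.

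A deterministic mechanism is \emph{strategy-proof} (SP) if no agent can obtain a strictly better element by misreporting.
It is \emph{non-bossy} if, whenever an agent changes her report and her assigned indifference class remains the same subset of $O$, every other agent also keeps her class.
On the strict domain this is the usual notion.

\subsection{Anonymous constraints}

An \emph{anonymous constraint} is given by a nonempty downward closed set $\cF\subseteq\mathbb Z_{\ge0}^S$.
An assignment is feasible if the vector counting the assigned copies of each object belongs to $\cF$.
We call $\cF$ a \emph{packing constraint} if it is the set of nonnegative integer solutions of inequalities $c\cdot x\le\beta$ with $c\ge0$.
Examples are upper quotas on arbitrary overlapping sets of schools, and seat capacities when the objects are bundles of courses.
Writing $x(A)=\sum_{s\in A}x(s)$, we single out three families.
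\begin{enumerate}[leftmargin=3em]
\item[(D)] \emph{Distinct objects:} $\cF\subseteq\{0,1\}^S$ is arbitrary.
It is described by $x(s)\le1$ for $s\in S$ and $x(A)\le|A|-1$ for the infeasible sets $A$.
\item[(M)] \emph{Matroid constraints:} $x(A)\le\rho(A)$ for all $A\subseteq S$, where $\rho$ is integer-valued, monotone, and submodular, and $\rho(\emptyset)=0$.
\item[(B)] \emph{A budget:} there is a single inequality $c\cdot x\le\beta$.
\end{enumerate}

Let $Y$ be a multiset of classes.
The \emph{residual constraint} $\cF/Y$ consists of the vectors $x\in\mathbb Z^S_{\ge0}$ for which one element can be chosen from each member of $Y$ so that $x$ plus the count vector of the chosen objects lies in $\cF$.
We call $Y$ \emph{feasible} if $\cF/Y\neq\emptyset$.
In that case, let
\[
 B(Y)\coloneqq\{s\in S\mid Y+\{s\}\text{ is not feasible}\}
\]
be the set of objects \emph{blocked} by $Y$, where $+$ adds members to a multiset.
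The set $B(Y)$ grows with $Y$ and is unaffected by adding the class $\out$.
The multiset $Y+T$ is feasible if and only if $T\not\subseteq B(Y)$, and then replacing $T$ by $T\setminus B(Y)$ leaves its residual constraint unchanged.

\section{The mechanism}

\subsection{Serial outcomes}

Fix an outcome $o=(U_i,T_i)_i$.
An element $s\in O$ is \emph{available} to agent $i$ after $P\subseteq I\setminus\{i\}$ if some feasible assignment gives $s$ to $i$ and an element of $T_p$ to each $p\in P$.
An order of the agents is \emph{valid} for $o$ if some feasible assignment gives every agent an element of her class, and no agent envies an element available to her after her predecessors.
We call $o$ \emph{serial} if it has a valid order.
Under an anonymous constraint, validity means that the classes form a feasible multiset and that each envy set is blocked by the preceding classes.

In a \emph{serial dictatorship}, the agents move in a fixed order, and each fixes her best indifference class containing an available element.
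At the end, any feasible assignment consistent with the fixed classes is chosen.
At a profile containing $o$, this procedure selects $o$ exactly when the order is valid for $o$.
\emph{RSD} draws the order uniformly, so its weights are
\begin{equation}\label{eq:rsd}
 w^*(o)=\frac{\text{number of valid orders for }o}{n!}.
\end{equation}
RSD is monotone because shrinking envy sets preserves validity.
It is PE because the first agent to gain in a Pareto improvement would envy an available element.
It is anonymous if the constraint is.

\begin{example}\label{ex:compromise}
There are two agents and three distinct objects $a,b,c$.
Object $a$ cannot be assigned together with $b$ or $c$.
Let the preferences begin with $a\succ_1 b\succ_1\varnothing$ and $a\succ_2 c\succ_2\varnothing$.
The compromise $(b,c)$ is Pareto efficient but not serial.

No PE and monotone mechanism selects it.
Let each agent either report her preference or truncate it to $a\succ\varnothing$.
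By monotonicity, truncating does not change her own probability of receiving $a$.
Hence, the probability that nobody receives $a$ is a function of the first report plus a function of the second.
By PE it vanishes at the three profiles where somebody truncates, so it vanishes at the fourth.
\end{example}

\subsection{Votes}

Consider an anonymous constraint.
Let $Y_0$ be a feasible multiset of classes, and let $k\ge1$ satisfy $|Y_0|+k\le n$.
Think of $Y_0$ as already fixed, and of $k$ further agents as naming their first choices.
Let $\mathcal C$ be the set of classes, other than $\out$, that are disjoint from $B(Y_0)$.
Introduce a variable $t_T$ for each $T\in\mathcal C$.
Put $\sigma\coloneqq\sum_{T\in\mathcal C}t_T$, and write $t^Y\coloneqq\prod_{T\in Y}t_T$ for a multiset $Y$.

A multiset $Y$ of at most $k$ members of $\mathcal C$ is \emph{decisive} if $Y_0+Y$ is feasible and either $|Y|=k$ or $B(Y_0+Y)\ne B(Y_0)$.
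Thus, it either serves the whole group or blocks a new object.
A \emph{vote} is a nonzero real function $h$ on the decisive multisets that satisfies the polynomial identity
\begin{equation}\label{eq:vote}
 \sum_Y h(Y)\,t^Y\sigma^{k-|Y|}=0 .
\end{equation}
The constraint \emph{admits a vote} if such an $h$ exists for some $Y_0$ and $k$.
This notion depends on the domain through the set of classes.

For $k=2$ on the strict domain, join two unblocked objects, possibly equal, if they cannot both be added to $Y_0$.
Comparing coefficients in \eqref{eq:vote} shows that a vote amounts to nonzero weights on the nonisolated vertices whose sum is zero on each edge.
It exists exactly when some component with an edge is bipartite.
The two sides of that component are the alternatives put to the vote.

\begin{example}\label{ex:vote}
Let $n\ge2$, let preferences be strict, and suppose that only one school in $S$ can open, with unlimited capacity.
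For $S=\{a,b\}$, the identity $t_a\sigma-t_b\sigma-t_a^2+t_b^2=0$ is a vote.

For $|S|\ge3$ there is no vote.
If $Y_0$ contains a school, there is only one decisive multiset.
Otherwise, \eqref{eq:vote} says that $\sum_s p_s(t_s)=0$ on the hyperplane $\sigma=1$, where the $p_s$ are polynomials without constant term.
Differentiating along the hyperplane gives $p_a'(t_a)=p_b'(t_b)$.
Since $t_a$ and $t_b$ vary independently, all $p_s$ equal the same linear function, which must be zero.
In this market, a fixed serial dictatorship is PE and monotone and treats equals equally, but it differs from RSD.
\end{example}

\section{Main results}

The following theorem identifies the constraints under which RSD is unique.

\begin{theorem}\label{thm:main}
Fix an anonymous hereditary constraint and either domain.
Every anonymous, PE, and monotone mechanism is equivalent to RSD if and only if the constraint admits no vote.
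\end{theorem}

Its proof starts from a statement that requires no symmetry.

\begin{theorem}\label{thm:serial}
Fix any hereditary constraint and either domain.
Under a PE and monotone mechanism, every outcome of positive weight is serial.
\end{theorem}

The criterion of \Cref{thm:main} can be verified for the usual constraints of market design.

\begin{corollary}\label{cor:packing}
Up to equivalence, RSD is the only anonymous, PE, and monotone mechanism
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item on the strict domain, under every packing constraint;
\item on the weak domain, under every constraint of type \textup{(D)}, \textup{(M)}, or \textup{(B)}.
\end{enumerate}
\end{corollary}

The \emph{symmetrization} of a deterministic mechanism assigns the agents to its $n$ roles by a uniformly random bijection and then runs it.

\begin{corollary}\label{cor:roles}
If an anonymous hereditary constraint admits no vote, then the symmetrization of every deterministic PE, SP, and non-bossy mechanism is equivalent to RSD.
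In particular, under \textup{(M)}, the symmetrization of TCTC with any feasible endowment is equivalent to RSD on the weak domain.
\end{corollary}

We prove \Cref{thm:serial} in \Cref{subsec:serial}.
The two directions of \Cref{thm:main} are \Cref{prop:unique} in \Cref{subsec:unique} and \Cref{prop:converse} in \Cref{subsec:converse}.
The corollaries are proved in \Cref{subsec:applications}.
In what follows, $\chi_R$ denotes the indicator vector of the positions contained in a preference $R$.

\subsection{Structure of monotone mechanisms}\label{subsec:serial}

We extend the four-profile argument of \Cref{ex:compromise}.

\begin{proof}[Proof of \Cref{thm:serial}]
In an outcome of positive weight, the classes can be assigned feasibly.
By PE and heredity, nobody envies $\varnothing$.

Call a nonempty set $J\subseteq I$ a \emph{deadlock} of an outcome if each $j\in J$ envies an element $a_j$ that is available to her after $I\setminus J$.
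An outcome of positive weight without a deadlock is serial.
Indeed, we can build a valid order from the front, since the agents not yet placed always include one who envies nothing available.

Suppose that some outcome of positive weight has a deadlock.
Call agent $i$ \emph{active} if $T_i\ne\out$.
Choose such an outcome $o$ with the fewest active agents, and a deadlock $J$ with elements $(a_j)_{j\in J}$.
If no member of $J$ were active, giving $a_j$ to one $j\in J$ would yield a Pareto improvement.
By heredity, the active members of $J$ again form a deadlock, so we may assume that all members are active.
By monotonicity, we may also assume that $U_j=\{a_j\}$ for $j\in J$ and $U_i=\emptyset$ for $i\notin J$.

For $i\notin J$, take a preference $R_i$ whose first classes are $T_i,\out$.
For $j\in J$, take a preference $R_j^+$ beginning with $\{a_j\},T_j,\out$ and a preference $R_j^-$ beginning with $\{a_j\},\out$.
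The class $\out$ is omitted if the preceding class contains $\varnothing$.
At each of the resulting $2^{|J|}$ profiles, the weights sum to one.
The alternating sum of these equations is
\begin{equation}\label{eq:alternating}
 \sum_{o'}w(o')\prod_{i\notin J}\chi_{R_i}(o'_i)\prod_{j\in J}\bigl(\chi_{R_j^+}-\chi_{R_j^-}\bigr)(o'_j)=0 .
\end{equation}

Let $o'$ contribute a nonzero term.
The top position of each $j\in J$ cancels, so $j$ envies $a_j$ in $o'$.
Nobody envies $\varnothing$, so every agent $i$ has class $T_i$ or $\out$ in $o'$.
By heredity, $J$ is a deadlock of $o'$.
The choice of $o$ then forces every agent $i$ to have class $T_i$, and hence $o'=o$.
Thus, \eqref{eq:alternating} reads $w(o)=0$, a contradiction.
\end{proof}

\subsection{Uniqueness without votes}\label{subsec:unique}

From now on the constraint is anonymous.
Introduce a variable $z_{U,T}$ for each position, and write $z_o\coloneqq\prod_i z_{U_i,T_i}$.
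A function $\delta$ on outcomes that is invariant under permuting the agents is determined by the polynomial $D=\sum_o\delta(o)z_o$.
Every homogeneous polynomial of degree $n$ arises in this way.
Let $V$ be the linear span of the vectors $\chi_R$.
Then
\begin{equation}\label{eq:polar}
 D\text{ vanishes on }V
 \quad\Longleftrightarrow\quad
 \sum_{o\text{ contained in }\succsim}\delta(o)=0\ \text{ for every profile }\succsim .
\end{equation}
Indeed, the coefficients of $D(\sum_R\alpha_R\chi_R)$, as a polynomial in the $\alpha_R$, are positive multiples of the sums on the right.

A monomial of degree at most $n$ is \emph{serial} if its classes form a feasible multiset and its factors can be ordered so that each envy set is blocked by the preceding classes.
Write $B(M)$ for the set blocked by all the classes of $M$.
Every envy set of a serial monomial $M$ lies in $B(M)$.
A homogeneous polynomial is serial if all its monomials are.
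We will show that a serial polynomial vanishing on $V$ is zero.

For $B\subseteq S$, put
\[
 \ell_B\coloneqq\sum_{U\subseteq B,\ T\not\subseteq B}z_{U,T},
 \qquad v\coloneqq\ell_\emptyset .
\]
Each preference has exactly one best class that is not contained in $B$.
Hence, $\ell_B(\chi_R)=1$ for all $R$, and $\ell_B=v$ on $V$.
Define a linear operator on serial polynomials of degree less than $n$ by
\[
 \Lambda M\coloneqq M\,\ell_{B(M)} .
\]
It appends a last dictator.
The polynomial $\Lambda D$ is serial, and $\Lambda D=vD$ on $V$.
Call a serial monomial $M$ \emph{reduced} if it has no factor $z_{B(M),\out}$.

\begin{lemma}\label{lem:reduce}
Every serial polynomial $D$ of positive degree can be written as $\Lambda D'+D''$, where $D'$ is serial and $D''$ is a combination of reduced monomials.
\end{lemma}

\begin{proof}
For a serial monomial $M$, we use induction on the exponent of $z_{B(M),\out}$ in $M$.
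Suppose that $M=M'z_{B,\out}$ with $B=B(M)$.
Then $M'$ is serial and $B(M')=B$, so $M$ occurs in $\Lambda M'$ with coefficient one.
Let $N$ be another monomial of $\Lambda M'$.
If $B(N)=B$, its exponent is one less than that of $M$.
If $B(N)\supsetneq B$, then $N$ is reduced, because all its envy sets lie in $B$.
The induction hypothesis therefore applies to $M-\Lambda M'$.
\end{proof}

The next lemma replaces $V$ by a space in which different envy sets do not interact.
Let
\[
 V_0\coloneqq\{z\in V\mid v(z)=0\},\qquad
 H\coloneqq\Bigl\{z\Bigm|\sum_T z_{U,T}=0\text{ for every }U\Bigr\}.
\]
The \emph{shape} of a monomial is the multiset of its envy sets.

\begin{lemma}\label{lem:leading}
If a nonzero polynomial $D$ vanishes on $V_0$, then for some shape, the sum of the terms of $D$ with that shape is nonzero and vanishes on $H$.
\end{lemma}

\begin{proof}
Let $z\in H$, and let $z^U$ be its part on the positions with envy set $U$.
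Take preferences $R,R'$ that contain $(U,T)$ and $(U,T')$, respectively, and rank $U$ identically.
Then $\chi_R-\chi_{R'}\in V_0$ is the difference of the unit vectors of these two positions, plus entries whose envy sets strictly contain $U$.
Hence, some $\tilde z^U\in V_0$ equals $z^U$ up to such entries.

The vector $z(\theta)\coloneqq\sum_U\theta^{|U|}\tilde z^U$ lies in $V_0$.
Its $(U,T)$ coordinate is $\theta^{|U|}z_{U,T}$ plus lower powers of $\theta$.
Let $e$ be the largest total size of the envy sets in a monomial of $D$, and let $D_e$ collect the terms attaining it.
The coefficient of $\theta^e$ in $D(z(\theta))=0$ is $D_e(z)$.
Thus, $D_e$ vanishes on $H$.
The parts $z^U$ can be rescaled independently within $H$, so the terms of each shape in $D_e$ vanish on $H$ separately.
\end{proof}

\begin{lemma}\label{lem:independent}
Suppose that the constraint admits no vote.
If a combination $D$ of reduced monomials of one shape vanishes on $H$, then $D=0$.
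\end{lemma}

\begin{proof}
We prove a relative statement by induction on the degree $d$.
Let $Y_0$ be a feasible multiset of classes with $|Y_0|+d\le n$.
Define serial and reduced monomials \emph{after $Y_0$} as before, but with $Y_0$ added in every test of feasibility and every blocked set.
We claim that the lemma holds for monomials that are reduced after $Y_0$.
This is clear for $d=0$.

Let $d\ge1$ and $B_0=B(Y_0)$, and suppose that $D\neq0$.
The first factor of a serial monomial has its envy set in $B_0$.
If some member of the shape is a proper subset of $B_0$, call it $U$.
Otherwise, put $U=B_0$, which is then the only member contained in $B_0$.
Let $k\ge1$ be the multiplicity of $U$ in the shape.
Put $t_T=z_{U,T}$ for $T\ne\out$, let $\sigma$ be the sum of these variables, and write
\[
 D=\sum_Y t^Y\,z_{U,\out}^{\,k-|Y|}\,D_Y ,
\]
where $D_Y$ involves no variable with envy set $U$.
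If $D_Y\ne0$, then $Y_0+Y$ is feasible and the monomials of $D_Y$ are reduced after $Y_0+Y$.
Indeed, fixing $Y$ in advance only enlarges the intermediate blocked sets and does not change the final one.

Fix a point $z\in H$, and put $h(Y)=(-1)^{k-|Y|}D_Y(z)$.
On $H$, the variables $t_T$ are free and $z_{U,\out}=-\sigma$.
Therefore,
\begin{equation}\label{eq:local}
 \sum_Y h(Y)\,t^Y\sigma^{k-|Y|}=0
\end{equation}
identically in $t$.
We show that $h=0$.

Suppose first that $U\subsetneq B_0$, and take $s\in B_0\setminus U$.
The class $\{s\}$ occurs in no $Y$ with $D_Y\ne0$, so $t_{\{s\}}$ enters \eqref{eq:local} only through $\sigma$.
We may thus regard $\sigma$ as an independent variable, which gives $h=0$.

Suppose next that $U=B_0$, and let $D_Y\ne0$ with $|Y|<k$.
If $k=d$, reducedness gives $B(Y_0+Y)\ne B_0$.
If $k<d$, take a corresponding monomial of $D$ in serial order, and consider its first factor whose envy set differs from $U$.
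That envy set is contained in $B(Y_0+Y)$ but not in $B_0$.
In both cases $Y$ is decisive.
Since there is no vote, \eqref{eq:local} gives $h=0$.

Every $D_Y$ therefore vanishes on $H$.
By induction every $D_Y$ is zero, a contradiction.
\end{proof}

\begin{proposition}\label{prop:unique}
If the constraint admits no vote, every anonymous, PE, and monotone mechanism is equivalent to RSD.
\end{proposition}

\begin{proof}
We first show, by induction on the degree, that a serial polynomial $D$ vanishing on $V$ is zero.
Degree zero is clear.
Otherwise, write $D=\Lambda D'+D''$ as in \Cref{lem:reduce}.
Since $\Lambda D'=vD'$ on $V$, the polynomial $D''$ vanishes on $V_0$.
By \Cref{lem:leading,lem:independent}, $D''=0$.
Now $vD'$ vanishes on $V$, and $v$ is a nonzero linear function on $V$.
Hence, $D'$ vanishes on $V$ and is zero by induction.

Let $w$ be the weights of the mechanism, and put $D=\sum_o(w(o)-w^*(o))z_o$.
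This polynomial is serial by \Cref{thm:serial} and vanishes on $V$ by \eqref{eq:polar}.
Thus, $D=0$, and anonymity gives $w=w^*$.
\end{proof}

\subsection{Mechanisms from votes}\label{subsec:converse}

We now turn a vote into a perturbation of RSD.

\begin{proposition}\label{prop:converse}
If the constraint admits a vote, some anonymous, PE, and monotone mechanism is not equivalent to RSD.
\end{proposition}

\begin{proof}
Let $h$ be a vote for $Y_0=T_1+\cdots+T_m$ and $k$, and let $B_0=B(Y_0)$.
For each class $T$ disjoint from $B_0$, including $\out$, define
\[
 \tau_T\coloneqq\sum_{U\subseteq B_0,\ T'\setminus B_0=T}z_{U,T'},
 \qquad\text{and let}\qquad
 P\coloneqq\prod_{l=1}^m\ \sum_{U\subseteq B(T_1+\cdots+T_{l-1})\setminus T_l}z_{U,T_l}.
\]
The $\tau_T$ sum to $\ell_{B_0}$.
If we substitute $t_T=\tau_T$ in \eqref{eq:vote}, then $\sigma=v-\tau_{\out}$ on $V$.
Expanding gives
\begin{equation}\label{eq:expanded}
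 \sum_Z g(Z)\,\tau^Zv^{k-|Z|}=0\quad\text{on }V,
\end{equation}
where $g(Z)=(-1)^j\binom{k-|Y|}{j}h(Y)$ if $Z$ consists of a decisive $Y$ and $j$ copies of $\out$.
Each $P\tau^Z$ in this sum is serial.
Define the serial polynomial
\[
 D\coloneqq\sum_Z g(Z)\,\Lambda^{n-m-|Z|}(P\tau^Z),
\]
and let $\delta$ be the corresponding symmetric function on outcomes.
By \eqref{eq:expanded}, $D$ vanishes on $V$.
By \eqref{eq:polar}, $\delta$ sums to zero at every profile.

We next show that $D\ne0$.
Take $Y$ of minimum size with $h(Y)\ne0$.
Then $|Y|<k$, since distinct monomials $t^Y$ are linearly independent.
Hence, $B_1\coloneqq B(Y_0+Y)$ strictly contains $B_0$.
Consider the monomial
\[
 z_{B_1,\out}^{\,n-m-|Y|}\prod_{T\in Y_0+Y}z_{\emptyset,T}.
\]
Every monomial in the summand for $Z$ has at least $m+|Z|$ factors with envy set in $B_0$.
Thus, a summand with $g(Z)\neq0$ that contains our monomial has $|Z|\le|Y|$.
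Minimality gives $|Z|=|Y|$, and comparing classes gives $Z=Y$.
The coefficient of our monomial in $D$ is therefore a positive multiple of $h(Y)$.

We also claim that $\delta(o)$ depends only on the classes of $o$ and on its set of valid orders.
Fix a listing $Z=Z_1+\cdots+Z_q$.
Multiplying out $\Lambda^{n-m-q}(P\tau^Z)$ shows that its contribution to $\delta(o)$ is $g(Z)/n!$ times the number of valid orders for $o$ with the following properties:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item the first $m$ classes are $T_1,\ldots,T_m$, and the next $q$ classes become $Z_1,\ldots,Z_q$ when $B_0$ is removed;
\item the agents in those $q$ places have envy sets in $B_0$.
\end{enumerate}
For a valid order satisfying (a), property (b) holds if and only if moving any one of those $q$ agents to place $m+1$ gives a valid order.
This proves the claim.

Put $w=w^*+\varepsilon\delta$, where $\varepsilon>0$ satisfies $2\varepsilon\max_o|\delta(o)|\le1/n!$.
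Then $w$ is symmetric, nonnegative, and supported on serial outcomes, and it sums to one at every profile.
When envy sets shrink, either the set of valid orders stays the same and so does $w$, or $w^*$ rises by at least $1/n!$ and $w$ does not fall.
The required mechanism draws an outcome according to $w$ and then chooses a feasible assignment with its classes.
\end{proof}

\subsection{Packing constraints and trading cycles}\label{subsec:applications}

The next lemma rests on the standard fact that weighted degrees add when polynomials are multiplied.

\begin{lemma}\label{lem:packing}
If $\cF/Y$ is a packing constraint for every feasible multiset $Y$ of classes, then $\cF$ admits no vote.
\end{lemma}

\begin{proof}
Suppose that $h$ is a vote for $Y_0$ and $k$.
Among the multisets with $h\ne0$, choose one with the fewest nonsingleton classes, and let $L$ consist of those classes.
View \eqref{eq:vote} as a polynomial in the variables of nonsingleton classes.
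By the choice of $L$, its coefficient of $t^L$ gives
\[
 \sum_{j\ge0}f_j\,\sigma_1^{\,j}=0,
 \qquad
 f_j\coloneqq\sum_{|Y|=k-|L|-j}h(L+Y)\,t^Y .
\]
Here $Y$ ranges over multisets of singletons, $h$ is zero on nondecisive multisets, and $\sigma_1=\sum_{s\in S\setminus B(Y_0)}t_{\{s\}}$.
Let $r$ be the largest index with $f_r\ne0$.
The identity forces $r\ge1$.

Take a monomial $t^Y$ of $f_r$.
Since $L+Y$ is decisive and has fewer than $k$ members, $Y_0+L+Y$ blocks some $s\notin B(Y_0)$.
The count vector of $Y+\{s\}$ therefore violates a defining inequality $c\cdot x\le\beta$ of $\cF/(Y_0+L)$.
Give each variable $t_{\{a\}}$ the degree $c_a\ge0$.
Every monomial of every $f_j$ has degree at most $\beta$, by feasibility, whereas $\sigma_1f_r$ has degree greater than $\beta$.

Put $g_r=f_r$ and $g_j=f_j+\sigma_1g_{j+1}$ for $j<r$.
By downward induction, $g_j$ has a term of degree greater than $\beta$ for every $j<r$.
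This contradicts $g_0=\sum_jf_j\sigma_1^j=0$.
\end{proof}

\begin{proof}[Proof of \Cref{cor:packing}]
By \Cref{thm:main}, it suffices to check the hypothesis of \Cref{lem:packing}.
On the strict domain, fixing classes only lowers the right-hand sides of the inequalities.

Consider the weak domain.
A residual of type (D) is again of type (D).
For type (B), the budget falls by the cost of the cheapest element of each fixed class, where $\varnothing$ costs nothing.
For type (M), we use Rado's theorem for polymatroids \citep{McDiarmid1975}: a multiset of classes is feasible if and only if each $A\subseteq S$ contains at most $\rho(A)$ of its members.
Hence, $\cF/Y$ is defined by the inequalities $x(A)\le\rho(A)-|\{T\in Y\mid T\subseteq A\}|$.
\end{proof}

\begin{proof}[Proof of \Cref{cor:roles}]
A deterministic SP and non-bossy mechanism is monotone.
To see this, let agent $i$ have position $(U_i,T_i)$, and let her switch to a preference containing $(U'_i,T_i)$ with $U'_i\subseteq U_i$.
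By SP for the new preference, she receives an element of $U'_i\cup T_i$.
By SP for the old one, she receives no element of $U_i$.
Thus, she keeps the class $T_i$, and by non-bossiness everyone else keeps her class.
Changing the preferences one at a time proves monotonicity.
The symmetrization inherits PE and monotonicity and is anonymous, so \Cref{thm:main} applies.

Under (M), we obtain a base market in the sense of \citet{Kawase2026} by giving agent $i$ the object set $\{i\}\times O$.
Its bases are the $n$-element subsets of $I\times O$ whose count vectors lie in $\cF$.
In TCTC, each remaining agent points to one remaining agent, and her target depends only on the classes fixed so far and on her current top class.
Processing a cycle fixes the current top classes of its members.
TCTC is PE and SP, and the classes it fixes do not depend on the order in which cycles are processed \citep[Theorem~1 and Proposition~2]{Kawase2026}.
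It remains to prove non-bossiness.

Let two reports of agent $i$ give her the same class $T$.
Under both reports, process the same cycles avoiding $i$ until none is left.
The pointing graph then has a unique cycle, and this cycle contains $i$.
Her current top class is therefore $T$ under both reports, so she points to the same agent.
The same cycle is processed with the same classes, and the two executions can continue identically.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{AS1998}
A.~Abdulkadiro\u{g}lu and T.~S\"onmez.
Random serial dictatorship and the core from random endowments in house allocation problems.
\emph{Econometrica}, 66(3):689--701, 1998.

\bibitem[Bade(2020)]{Bade2020}
S.~Bade.
Random serial dictatorship: The one and only.
\emph{Mathematics of Operations Research}, 45(1):353--368, 2020.

\bibitem[Basteck(2025)]{Basteck2025}
C.~Basteck.
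An axiomatization of the random priority rule.
arXiv:2506.17997, 2025.

\bibitem[Basteck and Ehlers(2025)]{BE2025}
C.~Basteck and L.~Ehlers.
On (constrained) efficiency of strategy-proof random assignment.
\emph{Econometrica}, 93, 2025.

\bibitem[Carroll(2014)]{Carroll2014}
G.~Carroll.
A general equivalence theorem for allocation of indivisible objects.
\emph{Journal of Mathematical Economics}, 51:163--177, 2014.

\bibitem[Erdil(2014)]{Erdil2014}
A.~Erdil.
Strategy-proof stochastic assignment.
\emph{Journal of Economic Theory}, 151:146--162, 2014.

\bibitem[Fiorini(2004)]{Fiorini2004}
S.~Fiorini.
A short proof of a theorem of Falmagne.
\emph{Journal of Mathematical Psychology}, 48(1):80--82, 2004.

\bibitem[Gibbard(1977)]{Gibbard1977}
A.~Gibbard.
Manipulation of schemes that mix voting with chance.
\emph{Econometrica}, 45(3):665--681, 1977.

\bibitem[Imamura and Kawase(2024)]{IK2024}
K.~Imamura and Y.~Kawase.
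Efficient matching under general constraints.
\emph{Games and Economic Behavior}, 145:197--207, 2024.

\bibitem[Imamura and Kawase(2025)]{IK2025}
K.~Imamura and Y.~Kawase.
Efficient and strategy-proof mechanism under general constraints.
\emph{Theoretical Economics}, 20:481--509, 2025.

\bibitem[Kawase(2026)]{Kawase2026}
Y.~Kawase.
Top trading cycles with indifferences under matroid constraints.
arXiv:2609.32337, 2026.

\bibitem[Knuth(1996)]{Knuth1996}
D.~E. Knuth.
An exact analysis of stable allocation.
\emph{Journal of Algorithms}, 20(2):431--442, 1996.

\bibitem[McDiarmid(1975)]{McDiarmid1975}
C.~J.~H. McDiarmid.
Rado's theorem for polymatroids.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 78:263--281, 1975.

\bibitem[Pathak and Sethuraman(2011)]{PS2011}
P.~A. Pathak and J.~Sethuraman.
Lotteries in student assignment: An equivalence result.
\emph{Theoretical Economics}, 6(1):1--17, 2011.

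\bibitem[Root and Ahn(2020)]{RootAhn2020}
J.~Root and D.~S. Ahn.
Incentives and efficiency in constrained allocation mechanisms.
arXiv:2006.06776, 2020.

\bibitem[Suzuki et~al.(2023)]{Suzuki2023}
T.~Suzuki, A.~Tamura, K.~Yahiro, M.~Yokoo, and Y.~Zhang.
Strategyproof allocation mechanisms with endowments and M-convex distributional constraints.
\emph{Artificial Intelligence}, 315:103825, 2023.

\bibitem[Svensson(1994)]{Svensson1994}
L.-G. Svensson.
Queue allocation of indivisible goods.
\emph{Social Choice and Welfare}, 11:323--330, 1994.

\end{thebibliography}

\end{document}
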